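# The number of $L_{\infty\kappa}$-equivalent non-isomorphic models can take every value

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a model $\mathcal M$ of cardinality $\kappa$, let $\mathrm{No}(\mathcal M)$ count the isomorphism types of models of cardinality $\kappa$ that are $L_{\infty\kappa}$-equivalent to $\mathcal M$. Assuming only the consistency of ZF, we show that GCH is consistent with this number taking every value from $1$ to $2^\kappa$ at every $\kappa$ of uncountable cofinality. At a single regular $\kappa$ the same can be arranged with $2^\kappa$ arbitrarily large. The proof uses ladder systems whose ladders are linear functionals. We also treat, without forcing, the regular $\kappa$ above a strongly compact cardinal and, under the P-ideal dichotomy, all regular $\kappa\ge\aleph_2$. There every nonzero $\mu\le\kappa$ is a value, and if $\kappa^{<\kappa}=\kappa$, the values are exactly the numbers of classes of $\Sigma^1_1$ equivalence relations on ${}^\kappa2$.

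## 1 Introduction

Write $\mathcal M\equiv_{\infty\kappa}\mathcal N$ when the models $\mathcal M$ and $\mathcal N$ have the same $L_{\infty\kappa}$-theory. For $\mathcal M$ of cardinality $\kappa$ put
$$\mathrm{No}(\mathcal M)=\bigl|\{\mathcal N/{\cong}\;:\;|\mathcal N|=\kappa\text{ and }\mathcal N\equiv_{\infty\kappa}\mathcal M\}\bigr|.$$
Shelah and Väisänen [SV646] proved it consistent with GCH that, for $\kappa=\aleph_1$, every positive integer is of this form. Our main result removes the restrictions both on $\kappa$ and on the number.

**Theorem 1.** *If ZF is consistent, then so is ZFC + GCH together with the following statement. For every cardinal $\kappa$ of uncountable cofinality and every nonzero cardinal $\mu\le2^\kappa$, there is a model $\mathcal M$ of cardinality $\kappa$ with $\mathrm{No}(\mathcal M)=\mu$.*

Call $\mu$ a *value at* $\kappa$ if $\mu=\mathrm{No}(\mathcal M)$ for some $\mathcal M$ of cardinality $\kappa$ whose vocabulary has at most $\kappa$ symbols, all finitary. (The models built in this paper have finite vocabularies.) No value at $\kappa$ exceeds $2^\kappa$, and if $\kappa$ has countable cofinality then $1$ is the only value [Sc, Ch]. Thus neither range in Theorem 1 can be enlarged. Earlier work on cardinals of uncountable cofinality falls into three cases.

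1. *$\kappa$ is singular.* By [Sh189, Sh228, SV644], every nonzero $\mu\le\kappa^{\operatorname{cf}\kappa}$ occurs, provided that $\theta^{\operatorname{cf}\kappa}<\kappa$ for all $\theta<\kappa$. We quote this for the singular part of Theorem 1.

2. *$\kappa$ is weakly compact.* Every nonzero $\mu\le\kappa$ occurs [Sh133]. More precisely, the possible numbers are those of the classes of $\Sigma^1_1$ equivalence relations on ${}^\kappa2$ [SV718].

3. *$\kappa$ is regular and not weakly compact.* In $L$ only $1$ and $2^\kappa$ occur [Pa, Sh129], so the statement in Theorem 1 does not follow from GCH. For $\kappa=\aleph_1$, the values $\aleph_0$ and $\aleph_1$ are consistent with GCH (see [Sh125, Sh129]), and so are the finite values [SV646]. We know of no earlier example with $1<\mathrm{No}(\mathcal M)<2^\kappa$ at a successor $\kappa>\aleph_1$.

The local form of Theorem 1 allows $2^\kappa$ to be arbitrarily large, so it also produces all the values between $\kappa$ and $2^\kappa$.

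**Theorem 2.** *Let $\kappa$ be an uncountable cardinal such that*
$$\kappa^{<\kappa}=\kappa,\qquad\text{and}\qquad 2^\nu<\kappa\ \text{ whenever }\ \nu^+<\kappa.\tag{$*$}$$
*There is a forcing that preserves cofinalities and the continuum function, adds no sequences of length $<\kappa$, and makes every nonzero $\mu\le2^\kappa$ a value at $\kappa$.*

For $\kappa=\aleph_1$, condition $(*)$ is just CH. Under GCH it holds for every uncountable regular $\kappa$.

Our third result says that the behaviour in case 2 does not need weak compactness, or even inaccessibility. Here PID is the P-ideal dichotomy, a consequence of the proper forcing axiom PFA [To].

**Theorem 3.** *Let $\kappa$ be regular. Suppose that some cardinal $\le\kappa$ is strongly compact, or that $\kappa\ge\aleph_2$ and PID holds.*

(a) *Every nonzero $\mu\le\kappa$ is a value at $\kappa$.*

(b) *If $\kappa^{<\kappa}=\kappa$, then the values at $\kappa$ are exactly the numbers of classes of $\Sigma^1_1$ equivalence relations on ${}^\kappa2$.*

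Together with [SV719], this lets one prescribe the exact set of values at any regular $\kappa\ge\aleph_2$ (Corollary 5.4). We do not know whether the same is possible at $\aleph_1$, nor whether PFA implies that $2$ is a value at $\aleph_1$.

The plan for Theorems 1 and 2 is that of [SV646], which in turn builds on [Sh125]. One adds a generic ladder system, reserves some colourings, and uniformizes the others one at a time. The difficulty is to show that the reserved colourings stay nonuniform. The trees of conditions used for this, and the way a branch with a lower bound is found, go back to [Sh64]. For uniformization at larger cardinals, see [SK, Sh186].

In [SV646] the trees of conditions are finite, and each step of a ladder is a finite linear combination of ordinals that satisfies the demands of a whole tree at once. Above $\aleph_1$ the trees are infinite. We therefore let a ladder on $\delta$ be a linear functional on the space of all functions from $\delta$ to $\{0,1\}$. A suitable functional exists as soon as certain functions are linearly independent, and independence can be secured one finite set at a time (Lemma 3.8).

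Section 2 introduces the ladder systems and recalls inverse systems. Section 3 contains the forcing. Section 4, which is independent of Section 3, contains the combinatorics behind Theorem 3. In Section 5 inverse systems are coded into models, an idea used for singular cardinals in [Sh189, Sh228], and the three theorems are deduced.

## 2 Preliminaries

Unless stated otherwise, $\kappa$ is an uncountable regular cardinal. $F$ is the field with two elements, and $F^X$ is the vector space of all functions from $X$ to $F$. We write $f\restriction Z$ for the restriction of $f$ to $Z\cap\operatorname{dom}f$.

In forcing, $q\le p$ means that $q$ is stronger. Consider the game in which two players build a descending sequence of conditions of length $\kappa$. A forcing is *$\kappa$-strategically closed* if the player who moves at even stages, limit stages included, has a strategy that always lets her move. Such a forcing adds no sequences of ordinals of length $<\kappa$.

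### 2.1 Ladder Systems and Colourings

For a limit ordinal $\delta$, call $f\in F^\delta$ *bounded* if it is $0$ on an end segment of $\delta$.

**Definition 2.1.** A *ladder on* $\delta$ is a linear map $\chi:F^\delta\to F$ that vanishes on the bounded functions. A *ladder system* is a sequence $x=\langle\chi_\delta:\delta\in S\rangle$, where $S$ is a set of limit ordinals below $\kappa$, such that:

(i) each $\chi_\delta$ is a ladder on $\delta$;

(ii) for each $\delta\in S$ there is $z\in F^\delta$ with $\chi_\delta(z)=1$ and $\chi_\gamma(z\restriction\gamma)=0$ for all $\gamma\in S\cap\delta$;

(iii) every limit ordinal $\beta<\kappa$ has a closed unbounded subset disjoint from $S$.

The space of *colourings* is $\mathrm{Col}(x)=F^S$. A function on $\kappa$ is regarded as a colouring by restricting it to $S$. For $\alpha\le\kappa$, a function $f\in F^\alpha$ *uniformizes* the colouring $a$ if
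$$\chi_\delta(f\restriction\delta)=a(\delta)\quad\text{for all }\delta\in S\text{ with }\delta\le\alpha.$$
A colouring is *uniform* if some $f\in F^\kappa$ uniformizes it. The uniform colourings form a subspace $\mathrm{Unif}(x)$.

For example, a ladder $\langle y_n:n<\omega\rangle$ in the sense of [SV646] gives a ladder in our sense, namely the limit of $f(y_n)$ along a nonprincipal ultrafilter.

**Lemma 2.2.** *Let $x$ be a ladder system, $a$ a colouring and $\alpha\le\beta<\kappa$. Every $f\in F^\alpha$ that uniformizes $a$ has an extension in $F^\beta$ that uniformizes $a$.*

*Proof.* We use induction on $\beta$. Successor steps are trivial. Let $\beta>\alpha$ be a limit ordinal. By (iii) there is an increasing continuous sequence $\langle\beta_i\rangle$ cofinal in $\beta$ with $\beta_0=\alpha$ and $\beta_i\notin S$ for $i>0$. Extend $f$ along this sequence, using the induction hypothesis at successor steps and unions at limit steps. The resulting $f'\in F^\beta$ is correct at every point of $S\cap\beta$.

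Suppose $\beta\in S$ and $\chi_\beta(f')\ne a(\beta)$. Take $z\in F^\beta$ as in (ii) and replace its values below $\alpha$ by $0$. By (i), the modified function $z'$ still witnesses (ii). Then $f'+z'$ is as required. ∎

### 2.2 Inverse Systems

A *system* $\mathbf K$ consists of sets $K_\alpha$, $\alpha<\kappa$, and maps $\pi_{\alpha\beta}:K_\beta\to K_\alpha$, $\alpha<\beta$, with $\pi_{\alpha\beta}\pi_{\beta\gamma}=\pi_{\alpha\gamma}$. We use the letter $\pi$ for the maps of every system. The inverse limit is $\lim\mathbf K$. A *morphism* of systems is a sequence of maps between corresponding levels that commute with the maps $\pi$.

Let $\mathbf K$ be a system of $F$-vector spaces and linear maps. A *cocycle* is a family of elements $c_{\alpha\beta}\in K_\alpha$, $\alpha<\beta<\kappa$, such that
$$c_{\alpha\gamma}=c_{\alpha\beta}+\pi_{\alpha\beta}c_{\beta\gamma}\qquad(\alpha<\beta<\gamma).$$
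It is a *coboundary* if there are $d_\alpha\in K_\alpha$ with $c_{\alpha\beta}=d_\alpha+\pi_{\alpha\beta}d_\beta$ for all $\alpha<\beta$. The space of cocycles modulo coboundaries is $\lim^1\mathbf K$. We call $\mathbf K$ *good* if $|K_\alpha|\le\kappa$ for all $\alpha$ and all the maps $\pi_{\alpha\beta}$ are onto.

The long exact sequence for derived limits gives the following.

**Fact 2.3.** *Let $\varphi:\mathbf A\to\mathbf C$ be a morphism of systems of vector spaces that is onto at every level, and let $\mathbf K$ be its kernel. If $\lim^1\mathbf A=0$, then $\lim^1\mathbf K\cong\lim\mathbf C/\varphi[\lim\mathbf A]$.*

**Lemma 2.4.** *If $\kappa^{<\kappa}=\kappa$, then for every ladder system $x$ there is a good system $\mathbf K$ with $\lim^1\mathbf K\cong\mathrm{Col}(x)/\mathrm{Unif}(x)$.*

*Proof.* Let $A_\alpha=F^\alpha$ and $C_\alpha=F^{S\cap(\alpha+1)}$, with restriction maps. Let $\varphi_\alpha(f)(\delta)=\chi_\delta(f\restriction\delta)$. By Lemma 2.2, each $\varphi_\alpha$ is onto and the kernel $\mathbf K$ is good. Moreover $\lim\mathbf C=\mathrm{Col}(x)$ and $\varphi[\lim\mathbf A]=\mathrm{Unif}(x)$.

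Given a cocycle $c$ of $\mathbf A$, put $c_{\alpha\alpha}=0$ and $d_\alpha(\xi)=c_{\xi+1,\alpha}(\xi)$ for $\xi<\alpha$. The cocycle identity gives $c_{\alpha\beta}=d_\alpha+d_\beta\restriction\alpha$. So $\lim^1\mathbf A=0$, and Fact 2.3 applies. ∎

## 3 The Combinatorial Problem

The combinatorial content of Theorem 2 is as follows.

**Theorem 4.** *Assume $(*)$, and let $I$ consist of $2$ and the infinite cardinals $\le2^\kappa$. There is a $\kappa$-strategically closed forcing $P$ with the $\kappa^+$-c.c. and of cardinality $\le2^\kappa$ which forces that for every $\mu\in I$ there is a ladder system $x_\mu$ with $|\mathrm{Col}(x_\mu)/\mathrm{Unif}(x_\mu)|=\mu$.*

The proof occupies Subsections 3.1 and 3.2. Put $\Lambda=2^\kappa$. We fix two things in the ground model $V$.

First, let $B\subseteq F^\kappa$ be a linear complement of the space of functions that vanish at all sufficiently large limit ordinals. Since $2^{<\kappa}=\kappa$, we have $|B|=\Lambda$. For $\mu\in I$ choose a subspace $B_\mu\subseteq B$ with exactly $\mu$ elements. These are the *reserved* colourings.

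Second, fix an elementary submodel $\mathcal H$ of $(H(\kappa^+),\in)$ with $H(\kappa)\subseteq\mathcal H$ and $|\mathcal H|=\kappa$. To get the chain condition, we use only ladders that belong to $\mathcal H$.

### 3.1 Definition of the Forcing

Let $Q$ be the set of pairs $(\gamma,\langle x_\mu:\mu\in w\rangle)$ such that $\gamma<\kappa$, $w\in[I]^{<\kappa}$, and each $x_\mu$ is a ladder system on a set $S_\mu\subseteq\gamma+1$ with all its ladders in $\mathcal H$. We call $\gamma$ the *height*. A pair $(\gamma',\langle x'_\mu:\mu\in w'\rangle)$ is stronger if $\gamma'\ge\gamma$, $w'\supseteq w$ and $x'_\mu\restriction(\gamma+1)=x_\mu$ for all $\mu\in w$.

A generic filter gives, by taking unions, a sequence $x_\mu$ with domain $S_\mu$ for each $\mu\in I$. This is a ladder system in any extension that has no new sequences of length $<\kappa$.

**Definition 3.1.** We define $P_\alpha$ by recursion on $1\le\alpha\le\Lambda$. Suppose that for each $0<\beta<\alpha$ we have chosen $\mu(\beta)\in I$ and a $P_\beta$-name $\dot a_\beta$ for a function from $\kappa$ to $F$. Then $P_\alpha$ consists of the functions $p$ such that:

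- $0\in\operatorname{dom}p\in[\alpha]^{<\kappa}$ and $p(0)\in Q$;
- if $0<\beta\in\operatorname{dom}p$, then $\mu(\beta)$ belongs to the set $w$ of $p(0)$, the value $p(\beta)$ is an element of $F^{<\kappa}$ in $V$, and $p\restriction\beta$ forces that $p(\beta)$ uniformizes $\dot a_\beta$ with respect to the generic system $x_{\mu(\beta)}$.

We let $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$, $q(0)\le p(0)$, and $q(\beta)\supseteq p(\beta)$ for $0<\beta\in\operatorname{dom}p$. The *height* of $p$ is that of $p(0)$. Finally, $P=P_\Lambda$.

If $1\le\beta\le\alpha$, $p\in P_\alpha$, and $q\le p\restriction\beta$ in $P_\beta$, then
$$q\vee_\beta p=q\cup p\restriction[\beta,\alpha)$$
is a condition below both $p$ and $q$. So $P_\beta$ is a complete suborder of $P_\alpha$. For a generic filter $G$ we write $G_\beta=G\cap P_\beta$.

**Definition 3.2.** A condition $p$ of height $\gamma$ is *flat* if $\gamma$ lies in none of the sets $S_\mu$ of $p(0)$, and $\operatorname{dom}p(\beta)=\gamma$ whenever $0<\beta\in\operatorname{dom}p$.

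Consider a descending sequence of conditions $p_j$ with strictly increasing heights $\gamma_j$. If its length is a limit ordinal $<\kappa$, its *limit* is formed by taking the union of the domains, the unions of the functions $p_j(\beta)$, the unions of the corresponding ladder systems, and the height $\sup_j\gamma_j$. The sequence is a *run* if:

- at each limit index $j$, the condition $p_j$ is the limit of its predecessors;
- $\gamma_{j+1}$ lies in none of the sets $S_\mu$ of $p_{j+1}(0)$;
- for $0<\beta\in\operatorname{dom}p_{j+1}$, either $p_{j+1}(\beta)=p_j(\beta)$ or $\operatorname{dom}p_{j+1}(\beta)=\gamma_{j+1}$.

The last two requirements hold automatically when $p_{j+1}$ is flat. The next lemma is true for any choice of $\mu(\beta)$ and $\dot a_\beta$.

**Lemma 3.3.** *Let $1\le\alpha\le\Lambda$.*

(a) *The limit of a run in $P_\alpha$ of limit length $<\kappa$ is a condition and a lower bound of the run. It is flat if cofinally many members of the run are flat.*

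(b) *For each $\varepsilon<\kappa$, the flat conditions of height $>\varepsilon$ are dense in $P_\alpha$.*

(c) *$P_\alpha$ is $\kappa$-strategically closed.*

(d) *$P_\alpha$ has the $\kappa^+$-c.c., and $|P_\alpha|\le\Lambda$.*

*Proof.* (a) Let $q$ be the limit and $\gamma$ its height. For each $\mu$ that occurs in $q(0)$, a tail of the heights $\gamma_j$ is a closed unbounded subset of $\gamma$ disjoint from $S_\mu$. Hence $q(0)\in Q$. Also $\gamma\notin S_\mu$.

We check by induction on $\beta$ that $q\restriction\beta$ is a condition below every $p_j\restriction\beta$. Only the step from $\beta$ to $\beta+1$, for $0<\beta\in\operatorname{dom}q$, needs an argument. If $p_j(\beta)$ is eventually constant, the requirement at $\beta$ is inherited from some $p_j$. Otherwise $p_j(\beta)$ changes at cofinally many successor steps, so $q(\beta)$ has domain $\gamma$. Then $q\restriction\beta$ forces that all proper initial segments of $q(\beta)$ uniformize $\dot a_\beta$, and that $\gamma\notin S_{\mu(\beta)}$. So it forces that $q(\beta)$ uniformizes $\dot a_\beta$. The statement about flatness is immediate.

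(b), (c) Note first that (b) implies (c). The player chooses flat conditions of increasing heights, and at limit stages she plays the limit of her earlier moves. Her moves form a run, so (a) applies.

We prove (b) by induction on $\alpha$. Let $p\in P_\alpha$. If $\alpha=1$, raise the height without adding ladders. If $p\in P_\beta$ for some $\beta<\alpha$, use the induction hypothesis. Two cases remain.

Suppose $\alpha=\beta+1$ and $0<\beta\in\operatorname{dom}p$. Choose a flat $q_0\le p\restriction\beta$ in $P_\beta$ whose height $\gamma_0$ exceeds $\varepsilon$ and $\operatorname{dom}p(\beta)$. By the induction hypothesis $P_\beta$ adds no sequences of length $<\kappa$. Applying Lemma 2.2 in its extension, we find flat conditions $q_0\ge q_1\ge\cdots$ of increasing heights $\gamma_n$, and functions $p(\beta)\subseteq f_0\subseteq f_1\subseteq\cdots$, such that $f_n\in F^{\gamma_n}$ and $q_{n+1}$ forces that $f_n$ uniformizes $\dot a_\beta$. Let $q$ be the limit of the $q_n$. As in (a), $q\cup\{(\beta,\bigcup_nf_n)\}$ is a condition. It is flat and extends $p$.

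Suppose $\alpha$ is a limit ordinal and $\operatorname{dom}p$ is cofinal in $\alpha$. Then $\operatorname{cf}\alpha<\kappa$. Take nonzero ordinals $\alpha_j$, $j<\operatorname{cf}\alpha$, increasing to $\alpha$. Build a run with $p_0=p$ and $p_{j+1}=q_j\vee_{\alpha_j}p_j$, where $q_j\le p_j\restriction\alpha_j$ is flat in $P_{\alpha_j}$ and its height exceeds both $\varepsilon$ and the height of $p_j$. Every coordinate is eventually below $\alpha_j$, so the limit is flat.

(d) We have $|P_\alpha|\le\Lambda^{<\kappa}=\Lambda$. There are only $\kappa$ possibilities for a single ladder system $x_\mu$ in a condition, and only $\kappa$ for a single $p(\beta)$. By the $\Delta$-system lemma, among $\kappa^+$ conditions there are two of the same height that agree on the common part of their sets $w$ and on their common nonzero coordinates. Putting these two together gives a common extension. ∎

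Any nonzero $\beta$ can be added to the domain of a condition, with the empty function as its value. So by (b),
$$g_\beta=\bigcup\{p(\beta):p\in G,\ \beta\in\operatorname{dom}p\}$$
has domain $\kappa$. It uniformizes $a_\beta$.

We now choose the names. By (d), each $P_\alpha$ has at most $\Lambda^\kappa=\Lambda$ nice names for elements of $F^\kappa$. Since $\operatorname{cf}\Lambda>\kappa$, every element of $F^\kappa$ in $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\Lambda$. By the usual bookkeeping we can therefore choose $\mu(\alpha)$ and $P_\alpha$-names $\dot c_\alpha$ along the iteration so that, in $V[G]$, the pairs $(\mu(\alpha),c_\alpha)$ list all of $I\times F^\kappa$. Let $\dot a_\alpha$ name the function
$$a_\alpha=\begin{cases}0&\text{if }c_\alpha\in B_{\mu(\alpha)}+\mathrm{Unif}(x_{\mu(\alpha)})\text{ holds in }V[G_\alpha],\\ c_\alpha&\text{otherwise.}\end{cases}\tag{1}$$
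In $V[G]$ we then have $\mathrm{Col}(x_\mu)=B_\mu+\mathrm{Unif}(x_\mu)$ for all $\mu\in I$. Cardinals are preserved by (c) and (d). So Theorem 4 follows once we show that no nonzero element of $B_\mu$ is uniform for $x_\mu$.

### 3.2 The Reserved Colourings Stay Nonuniform

Fix $\mu\in I$ and a nonzero $b\in B_\mu$. In this subsection "uniform" refers to $x_\mu$. Suppose, towards a contradiction, that $b$ is uniform in some extension by $P$. Let $\alpha^*\le\Lambda$ be least such that there are $p^*\in P_{\alpha^*}$ and a $P_{\alpha^*}$-name $\dot h$ with
$$p^*\Vdash\dot h\in F^\kappa\text{ uniformizes }b.\tag{2}$$
We may assume that $\mu$ belongs to the set $w$ of $p^*(0)$. Put
$$P^*=\{p\in P_{\alpha^*}:p\le p^*\},\qquad D=\{\alpha:0<\alpha<\alpha^*,\ \mu(\alpha)=\mu\}.$$

**Lemma 3.4.** *Let $p\in P^*$ and $\varepsilon<\kappa$.*

(a) *There are $\xi>\varepsilon$ and $q\le p$ with $q\Vdash\dot h(\xi)=1$.*

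(b) *Let $\alpha\in D$, and let $\dot k$ be one of $\dot g_\alpha$, $\dot h$, $\dot h+\dot g_\alpha$. There are $\xi>\varepsilon$ and $q_0,q_1\le p$ such that $q_0\restriction\alpha=q_1\restriction\alpha$ and $q_e\Vdash\dot k(\xi)=e$ for $e=0,1$.*

*Proof.* (a) We may assume that the height $\gamma$ of $p$ exceeds $\varepsilon$. By the choice of $B$ there is a limit ordinal $\delta>\gamma$ with $b(\delta)=1$. Let $z\in F^\delta$ be the characteristic function of $[\gamma,\delta)$. There is a ladder $\chi$ on $\delta$ with $\chi(z)=1$, and by elementarity there is one in $\mathcal H$. Raise the height of $p$ to $\delta$ and add the single ladder $\chi$ to $x_\mu$. The result is a condition, with $z$ witnessing Definition 2.1(ii). By (2) it forces $\chi(\dot h\restriction\delta)=1$, so it forces that $\dot h\restriction\delta$ is not bounded.

(b) Let $G$ be $P_{\alpha^*}$-generic with $p\in G$. We first show that $k\notin V[G_\alpha]$.

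For $k=g_\alpha$ this follows by density, because the $\alpha$-th coordinate of a condition can be extended by either $0$ or $1$ without changing the other coordinates. By the minimality of $\alpha^*$, the colouring $b$ is not uniform in $V[G_\alpha]$. Hence $h\notin V[G_\alpha]$. Finally, suppose $h+g_\alpha\in V[G_\alpha]$. Then $b+a_\alpha$ is uniform in $V[G_\alpha]$, so $a_\alpha\in B_\mu+\mathrm{Unif}(x_\mu)$ there. By (1) this gives $a_\alpha=0$. So $b$ is uniform in $V[G_\alpha]$, which is false.

Now define in $V[G_\alpha]$
$$E_\xi=\{e\in F:\text{some }q\le p\text{ has }q\restriction\alpha\in G_\alpha\text{ and }q\Vdash\dot k(\xi)=e\}.$$
We have $k(\xi)\in E_\xi$ for all $\xi$, and $k\restriction(\varepsilon+1)\in V$. Since $k\notin V[G_\alpha]$, there is $\xi>\varepsilon$ with $E_\xi=F$. Take witnesses $q'_0,q'_1$, and take $r\in G_\alpha$ below both $q'_0\restriction\alpha$ and $q'_1\restriction\alpha$. Put $q_e=r\vee_\alpha q'_e$. ∎

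**Definition 3.5.** A set $A\subseteq D$ is *small* if $2^{|A|}<\kappa$. For small $A$, an *$A$-tree* is a map $T:F^A\to P^*$ such that for all $1\le\beta\le\alpha^*$,
$$u\restriction\beta=v\restriction\beta\quad\Longrightarrow\quad T(u)\restriction\beta=T(v)\restriction\beta.$$
Equivalently, the $\beta$-th coordinate of $T(u)$, and whether it is defined, depend only on $u\restriction(\beta+1)$. In particular all $T(u)$ have the same $0$-th coordinate, whose height is the *height* of $T$. The tree is *flat* if all $T(u)$ are flat. We write $T'\le T$ if $T'(u)\le T(u)$ for all $u$.

If $A\subseteq A'$ are small, we regard an $A$-tree $T$ as the $A'$-tree $u\mapsto T(u\restriction A)$.

For $u\ne v$ let $\Delta(u,v)$ be the least point where $u$ and $v$ differ. Given $q\le T(u)$, we *graft $q$ at $u$* by setting
$$T'(u)=q,\qquad T'(v)=(q\restriction\Delta(u,v))\vee_{\Delta(u,v)}T(v)\quad(v\ne u).$$
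The $\beta$-th coordinate of $T'(v)$ is that of $q$ if $v\restriction(\beta+1)=u\restriction(\beta+1)$, and that of $T(v)$ otherwise. So $T'$ is an $A$-tree and $T'\le T$.

**Lemma 3.6.** *Let $T$ be an $A$-tree, $\varepsilon<\kappa$, and let $E\subseteq P^*$ be dense and open. There is a flat $A$-tree $T'\le T$ of height $>\varepsilon$ all of whose values lie in $E$.*

*Proof.* List $F^A$ as $\langle u_j:j<\ell\rangle$, where $\ell<\kappa$ is a limit ordinal and each element appears cofinally often. Start with $T_0=T$. To get $T_{j+1}$, graft at $u_j$ a flat extension of $T_j(u_j)$ that lies in $E$ and whose height exceeds both $\varepsilon$ and the height of $T_j$. At limit stages take the limit separately for each $v\in F^A$. This is possible by Lemma 3.3(a), because each sequence $\langle T_j(v)\rangle_j$ is a run. Limits are computed coordinatewise, so the result is again a tree. For each $v$, cofinally many $T_j(v)$ are flat and lie in $E$. Hence $T'=T_\ell$ works. ∎

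**Definition 3.7.** For any $A\subseteq D$, an *$A$-term* is a pair $t=(\zeta,s)$ with $\zeta\in A\cup\{\alpha^*\}$ and $s\in F^{A\cap(\zeta+1)}$. For an $A$-tree $T$ and $\xi<\kappa$, we define $T(t,\xi)\in F$ in the following two situations.

- If $\zeta\in A$, take any $u\in F^A$ extending $s$ and put $T(t,\xi)=T(u)(\zeta)(\xi)$, provided the right side is defined. The choice of $u$ does not matter.
- If $\zeta=\alpha^*$ and $T(s)\Vdash\dot h(\xi)=e$, put $T(t,\xi)=e$.

Thus the terms name the copies of the functions $g_\zeta$ and $h$ on the branches of the tree. Once defined, a value persists in all stronger trees. The next lemma, the main step of the proof, says that no linear relation among the copies can be forced.

**Lemma 3.8.** *Let $T$ be an $A$-tree, $J$ a nonempty finite set of $A$-terms, and $\varepsilon<\kappa$. There are an $A$-tree $T'\le T$ and $\xi>\varepsilon$ such that $T'(t,\xi)$ is defined for all $t\in J$ and*
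$$\sum_{t\in J}T'(t,\xi)=1.$$

*Proof.* Choose $t_0=(\zeta_0,s_0)\in J$ with $\zeta_0$ maximal, and choose $u\in F^A$ extending $s_0$. If $J=\{t_0\}$ and $\zeta_0=\alpha^*$, apply Lemma 3.4(a) to $T(u)$ and graft the result at $u$. Assume from now on that this is not the case.

For $t=(\zeta,s)\in J\setminus\{t_0\}$, let $m(t)$ be the least point where $s$ and $u$ differ, or let $m(t)=\zeta$ if $s\subseteq u$. In the latter case $\zeta<\zeta_0$, since $t\ne t_0$. So in both cases $m(t)\in A$ and $m(t)\le\zeta_0$. Define $\alpha\in A$, a set $J_0\subseteq J$ and a name $\dot k$ as follows.

- If $\zeta_0<\alpha^*$, let $\alpha=\zeta_0$, $J_0=\{t_0\}$ and $\dot k=\dot g_\alpha$.
- If $\zeta_0=\alpha^*$, let $\alpha$ be the largest $m(t)$, and let $t_1=(\alpha,u\restriction(\alpha+1))$. If $t_1\in J$, let $J_0=\{t_0,t_1\}$ and $\dot k=\dot h+\dot g_\alpha$. Otherwise let $J_0=\{t_0\}$ and $\dot k=\dot h$.

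For every $t=(\zeta,s)\in J\setminus J_0$ there is $v_t\in F^A$ with
$$s\subseteq v_t,\qquad v_t\ne u,\qquad\Delta(u,v_t)\le\alpha.\tag{3}$$
Indeed, if $s\not\subseteq u$ then any extension of $s$ will do, because $m(t)\le\alpha$. If $s\subseteq u$ then $\zeta<\alpha$, because $t\notin J_0$, and we obtain $v_t$ by changing the value of $u$ at $\alpha$.

Apply Lemma 3.4(b) to $T(u)$, $\alpha$ and $\dot k$. This gives $\xi>\varepsilon$ and $q_0,q_1\le T(u)$ with a common restriction $r$ to $\alpha$. Graft $r\vee_\alpha T(u)$ at $u$. Then, for each $t\in J\setminus J_0$ in turn, graft at $v_t$ a condition strong enough to make the value of $t$ at $\xi$ defined. Call the resulting tree $T_1$. By (3), none of these grafts changes a coordinate $\ge\alpha$ of the condition at $u$. Hence
$$T_1(u)=r'\vee_\alpha T(u)\quad\text{for some }r'\le r\text{ in }P_\alpha.$$
In particular, both $r'\vee_\alpha q_0$ and $r'\vee_\alpha q_1$ extend $T_1(u)$.

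Let $e=1+\sum_{t\in J\setminus J_0}T_1(t,\xi)$. Choose $q\le r'\vee_\alpha q_e$ that decides $\dot h(\xi)$ and has $\xi\in\operatorname{dom}q(\alpha)$. Let $T'$ be the result of grafting $q$ at $u$ in $T_1$. Since $q\Vdash\dot k(\xi)=e$, the terms in $J_0$ contribute $e$ to the sum. So the whole sum is $1$. ∎

We next destroy all linear relations along one sequence of trees. Let $\theta=\lambda$ if $\kappa=\lambda^+$, and let $\theta=\omega$ if $\kappa$ is a limit cardinal.

**Lemma 3.9.** *There are an increasing sequence of small sets $A_i$ and flat $A_i$-trees $T_i$ of heights $\gamma_i$, $i<\theta$, with the following properties. Here $A=\bigcup_iA_i$, and $C$ is the union of the domains of all the conditions in all the $T_i$.*

(a) *$A=C\cap D$.*

(b) *For each $u\in F^A$, the conditions $p^u_i=T_i(u\restriction A_i)$, $i<\theta$, form a run.*

(c) *Every condition in $T_{i+1}$ decides $\dot h\restriction\gamma_i$.*

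(d) *For each nonempty finite set $J$ of $A_{i+1}$-terms there is $\xi$ with $\gamma_i<\xi<\gamma_{i+1}$ and $\sum_{t\in J}T_{i+1}(t,\xi)=1$.*

*Proof.* Let $A_0=\emptyset$, and let $T_0$ consist of one flat condition in $P^*$. Once $T_i$ is chosen, let $C_i$ be the union of the domains of its conditions. Then $|C_i|<\kappa$.

If $\kappa$ is a limit cardinal, put $A_{i+1}=C_i\cap D$. If $\kappa=\lambda^+$, choose surjections $\sigma_i:\lambda\to C_i$ as we go and put
$$A_i=D\cap\{\sigma_j(j'):j,j'<i\}.$$
In the second case the sequence is continuous and $|A_i|<\lambda$. In both cases $|A_i|^+<\kappa$, so $A_i$ is small by $(*)$, and (a) will hold.

To obtain $T_{i+1}$, regard $T_i$ as an $A_{i+1}$-tree and first use Lemma 3.6 to secure (c). There are fewer than $\kappa$ finite sets $J$ of $A_{i+1}$-terms, and we treat the nonempty ones in turn. For each, apply Lemma 3.8 with $\varepsilon=\gamma_i$. Then use Lemma 3.6 to pass to a flat tree of greater height, above the resulting $\xi$. At limit stages of this process, take the limits of the runs along the branches.

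At a limit $i<\theta$, let $T_i(u)$ be the limit of the run $\langle T_j(u\restriction A_j):j<i\rangle$. All these limits are flat trees by Lemma 3.3(a). ∎

Fix such sequences and let $\delta=\sup_i\gamma_i<\kappa$. For $u\in F^A$, let $p^u$ be the limit of the run $\langle p^u_i:i<\theta\rangle$. It is flat of height $\delta$. Both $p^u\restriction\beta$ and $p^u_i\restriction\beta$ depend only on $u\restriction\beta$.

Each $A$-term $t=(\zeta,s)$ determines a function $f_t\in F^\delta$ by
$$f_t(\xi)=T_i\bigl((\zeta,s\restriction A_i),\xi\bigr)\quad\text{for all large }i.$$
These values are defined: use (c) if $\zeta=\alpha^*$, and use flatness and (d) for singletons if $\zeta\in A$. Thus
$$p^u(\zeta)=f_{(\zeta,u\restriction(\zeta+1))}\quad(\zeta\in A),\qquad p^u_{i+1}\Vdash\dot h\restriction\gamma_i=f_{(\alpha^*,u)}\restriction\gamma_i.\tag{4}$$
Let $z\in F^\delta$ be the characteristic function of $\{\gamma_i:i<\theta\}$.

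**Lemma 3.10.** *There is a ladder $\chi\in\mathcal H$ on $\delta$ such that $\chi(z)=1$ and, for every $A$-term $t=(\zeta,s)$,*
$$\chi(f_t)=\begin{cases}s(\zeta)&\text{if }\zeta\in A,\\ b(\delta)+1&\text{if }\zeta=\alpha^*.\end{cases}$$

*Proof.* We claim that $z$ and the family $\langle f_t\rangle$ are linearly independent modulo the bounded functions. Certainly $z$ is not bounded. Let $J$ be a nonempty finite set of $A$-terms. For all large $i$, the pairs $(\zeta,s\restriction A_{i+1})$ with $(\zeta,s)\in J$ are distinct $A_{i+1}$-terms. By Lemma 3.9(d), there is then $\xi\in(\gamma_i,\gamma_{i+1})$ with $\sum_{t\in J}f_t(\xi)=1$, and $z(\xi)=0$. So neither $\sum_{t\in J}f_t$ nor $z+\sum_{t\in J}f_t$ is bounded. This proves the claim, and it follows that some ladder has the prescribed values. This ladder belongs to $H(\kappa^+)$, since $|F^\delta|\le\kappa$.

Identify $A\cup\{\alpha^*\}$ with its order type. Then $z$, $b(\delta)$, the sequence $\langle A_i\rangle$, and the table of all defined values $T_i(t,\xi)$ with $\xi<\delta$ together form an element of $H(\kappa)$. The requirements on $\chi$ are first-order over $H(\kappa^+)$ in this parameter. By elementarity, they are met by some $\chi\in\mathcal H$. ∎

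*End of the proof of Theorem 4.* Let $y$ be obtained from $p^u(0)$, which does not depend on $u$, by adding the ladder $\chi$ at $\delta$ to the system $x_\mu$. The set $\{\gamma_i:i<\theta\}$ is closed in $\delta$ and disjoint from $S_\mu$. So $z\restriction\gamma$ is bounded for every $\gamma\in S_\mu\cap\delta$, and $z$ witnesses Definition 2.1(ii). Hence $y\in Q$, and $y\le p^u_i(0)$ for all $i$ and $u$.

Enumerate $C\setminus\{0\}$ increasingly as $\langle\beta_j:j<\ell\rangle$, where $\ell<\kappa$, and put $\beta_\ell=\alpha^*$. By recursion on $j\le\ell$ we define the part $u\restriction\beta_j$ of a function $u\in F^A$, together with a run of flat conditions $r_j\in P_{\beta_j}$, so that
$$r_j(0)\le y\qquad\text{and}\qquad r_j\le p^u_i\restriction\beta_j\ \text{ for all }i<\theta.$$
This makes sense because $p^u_i\restriction\beta_j$ depends only on $u\restriction\beta_j$. Let $r_0$ be a flat extension of $\{(0,y)\}$ in $P_1$. At limit stages take the limit of the run. The requirements persist because the order is coordinatewise.

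Suppose $r_j$ is given and $j<\ell$. Write $\beta=\beta_j$. If $\beta\in A$, choose $r'\le r_j$ in $P_\beta$ that decides $\dot a_\beta(\delta)$, and let $u(\beta)$ be the value decided. Otherwise let $r'=r_j$. Now $u\restriction(\beta+1)$ is known, and so is the $\beta$-th coordinate of $p^u$.

If this coordinate is defined, then $r'$ forces that $p^u(\beta)$ uniformizes $\dot a_\beta$. Below $\delta$ this holds because $r'\le p^u_i\restriction\beta$ for all $i$. At $\delta$ there are two cases.

- If $\mu(\beta)\ne\mu$, then $r'$ forces $\delta\notin S_{\mu(\beta)}$.
- If $\mu(\beta)=\mu$, then $\beta\in A$ by Lemma 3.9(a). By (4) and Lemma 3.10 we have $\chi(p^u(\beta))=u(\beta)$, and $r'$ forces this to equal $\dot a_\beta(\delta)$.

We may therefore append the coordinate $p^u(\beta)$, if it is defined, to $r'$. Let $r_{j+1}$ be a flat extension of the result in $P_{\beta+1}$, of greater height. Since $C$ has no element strictly between $\beta_j$ and $\beta_{j+1}$, the requirements hold for $j+1$.

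In the end $r_\ell\le p^u_i$ for all $i$. In particular $r_\ell\le p^*$, and by (4), $r_\ell$ forces $\dot h\restriction\delta=f_{(\alpha^*,u)}$. It also forces that $\chi$ is the ladder of $x_\mu$ at $\delta$. But $\chi(f_{(\alpha^*,u)})\ne b(\delta)$, which contradicts (2). ∎

### 3.3 All Regular Cardinals at Once

**Lemma 3.11.** *There is a class generic extension of $L$ with the same cofinalities in which ZFC and GCH hold, and in which the following is true. For every uncountable regular $\kappa$ and every cardinal $\mu$ with $\mu=2$ or $\aleph_0\le\mu\le\kappa^+$, there is a ladder system $x$ at $\kappa$ with $|\mathrm{Col}(x)/\mathrm{Unif}(x)|=\mu$.*

*Proof.* Over $L$, form the Easton support iteration $\langle\mathbb E_\alpha:\alpha\in\mathrm{Ord}\rangle$ which at each uncountable regular $\kappa$ forces with a poset as in Theorem 4, computed in the extension by $\mathbb E_\kappa$. The other stages are trivial. We use the $<_L$-least name for such a poset whose underlying set is contained in $\kappa^+$.

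We use the standard analysis of such iterations; see [Cu, Section 7]. Let $\nu$ be regular in $L$. Counting nice names shows that $\mathbb E_\nu$ has a dense subset of size $\le\nu$. Hence $\mathbb E_{\nu+1}$ has the $\nu^+$-c.c. and a dense subset of size $\le\nu^+$. The rest of the iteration is forced to be $\nu^+$-strategically closed, so it adds no $\nu$-sequences of ordinals. In particular ZFC is preserved.

It follows that no regular cardinal above $\nu$ acquires cofinality $\nu$, and that $2^\nu=\nu^+$ in the extension. So all cofinalities are preserved, and every singular cardinal $\lambda$ is a strong limit. All $(\operatorname{cf}\lambda)$-sequences in $\lambda$ are added by the small forcing $\mathbb E_{\operatorname{cf}\lambda+1}$, so $2^\lambda=\lambda^{\operatorname{cf}\lambda}=\lambda^+$. The same argument applies to each initial segment of the iteration. This shows inductively that $(*)$ holds when stage $\kappa$ is reached.

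Stage $\kappa$ adds the required ladder systems. Later stages add no $\kappa$-sequences, so they change neither $\mathrm{Col}(x)$ nor $\mathrm{Unif}(x)$. ∎

## 4 Inverse Systems from Trees

We now obtain good systems from a compactness assumption instead of forcing.

A *tree* is a system $W$ of sets with $|W_\alpha|\le\kappa$ for all $\alpha$. Its *branches* are the elements of $\mathrm{Br}(W)=\lim W$. For a set $X$, let $F[X]$ be the vector space with basis $X$. We identify its vectors with the finite subsets of $X$. A tree $W$ gives a system $F[W]$ of vector spaces by extending its maps linearly. Modules generated by the levels of a tree were used for singular cardinals in [SV644], with different maps.

**Definition 4.1.** The cardinal $\kappa$ has the *boundedness property* if the following holds. Whenever $\rho:[\kappa]^2\to\omega$ satisfies
$$|\rho(\alpha,\beta)-\rho(\alpha,\gamma)|\le\rho(\beta,\gamma)\qquad(\alpha<\beta<\gamma),\tag{5}$$
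there is an unbounded $X\subseteq\kappa$ such that $\rho$ is bounded on $[X]^2$.

**Theorem 5.** *Suppose $\kappa$ has the boundedness property. Let $l,r:W\to R$ be morphisms of trees. Let $\nu$ be the number of connected components of the graph on $\mathrm{Br}(R)$ that joins $l(w)$ to $r(w)$ for each $w\in\mathrm{Br}(W)$. Then there is a good system $\mathbf K$ such that $\lim^1\mathbf K$ has dimension $\nu$.*

We first check that the assumption covers the cardinals in Theorem 3. Let $\mathcal I$ be an ideal of countable subsets of a set $Z$ that contains the finite sets. It is a *P-ideal* if every countable subfamily has an upper bound in $\mathcal I$ modulo finite sets. PID says that for each P-ideal, either some uncountable set has all its countable subsets in $\mathcal I$, or $Z$ is a countable union of sets with no infinite subset in $\mathcal I$.

The arguments in the next lemma are familiar ones. The PID case follows Todorčević's method for refuting square [To]. For the related triviality of families that cohere modulo finite sets, see [BL].

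**Lemma 4.2.** *A regular $\kappa$ has the boundedness property if some cardinal $\le\kappa$ is strongly compact, or if $\kappa\ge\aleph_2$ and PID holds.*

*Proof.* Let $\rho$ satisfy (5). In the first case there is a countably complete ultrafilter on $\kappa$ that contains all end segments. For each $\alpha$ there is $n_\alpha$ with $\rho(\alpha,\gamma)=n_\alpha$ for almost all $\gamma$. Choose an unbounded $X$ on which $n_\alpha$ has a constant value $n$. By (5), $\rho\le2n$ on $[X]^2$.

In the second case, let $\mathcal I$ consist of the countable $Y\subseteq\kappa$ such that $\rho(\cdot,\beta)$ is finite-to-one on $Y$ for some $\beta$ above $Y$. By (5), this is then true for every $\beta$ above $Y$. Given $Y_n\in\mathcal I$ for $n<\omega$, choose $\beta$ above all of them. The set $\bigcup_n\{\alpha\in Y_n:\rho(\alpha,\beta)\ge n\}$ belongs to $\mathcal I$ and almost contains each $Y_n$. So $\mathcal I$ is a P-ideal.

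Any set of size $\aleph_1$ lies below some $\beta<\kappa$, and so has a countably infinite subset on which $\rho(\cdot,\beta)$ is constant. Thus the first alternative of PID fails, and some unbounded $X$ has no infinite subset in $\mathcal I$. For every $\beta$, the function $\rho(\cdot,\beta)$ is then bounded on $X\cap\beta$, say by $n_\beta$. Pass to an unbounded subset of $X$ on which $n_\beta$ is constant. ∎

**Lemma 4.3.** *Let $W$ be a tree.*

(a) *The natural map $F[\mathrm{Br}(W)]\to\lim F[W]$ is an isomorphism.*

(b) *If $\kappa$ has the boundedness property, then $\lim^1F[W]=0$.*

*Proof.* We use the following observation about an arbitrary system of sets.

(†) Let $X\subseteq\kappa$ be unbounded. For $\alpha\in X$ let $y_\alpha$ be a finite subset of level $\alpha$. Suppose that for $\alpha<\beta$ in $X$, each point of $y_\alpha$ is the image of a point of $y_\beta$. Then $\pi_{\alpha\beta}$ maps $y_\beta$ bijectively onto $y_\alpha$ for all sufficiently large $\alpha<\beta$ in $X$.

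This holds because the numbers $|y_\alpha|$ do not decrease, and so are eventually constant.

(a) Finitely many distinct branches are distinct at some level, so the map is injective. By (†), every element of $\lim F[W]$ is a finite sum of branches.

(b) Let $c$ be a cocycle. The maps $\pi$ do not increase the size of a finite set, so $\rho(\alpha,\beta)=|c_{\alpha\beta}|$ satisfies (5). Choose an unbounded $X$ and $n<\omega$ with $|c_{\alpha\beta}|\le n$ for all $\alpha<\beta$ in $X$.

Let $U$ be an ultrafilter on $X$ that contains the end segments of $X$. The ultrapowers $W^*_\alpha=(W_\alpha)^X/U$ form a system that contains $W$. For $\alpha\in X$, the ultraproduct over $\gamma$ of the sets $c_{\alpha\gamma}$ is a subset $c^*_\alpha$ of $W^*_\alpha$ with at most $n$ elements. For sets of size at most $n$ the cocycle identity is first-order. So Łoś's theorem gives
$$c^*_\alpha=c_{\alpha\beta}+\pi_{\alpha\beta}c^*_\beta\quad\text{in }F[W^*_\alpha],\qquad\text{for }\alpha<\beta\text{ in }X.$$

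Put $d_\alpha=c^*_\alpha\cap W_\alpha$ and $y_\alpha=c^*_\alpha\setminus W_\alpha$. Both $c_{\alpha\beta}$ and $\pi_{\alpha\beta}d_\beta$ are subsets of $W_\alpha$. Hence every point of $y_\alpha$ is the image of a point of $y_\beta$. By (†), after removing an initial segment of $X$ we have $y_\alpha=\pi_{\alpha\beta}y_\beta$. Therefore
$$c_{\alpha\beta}=d_\alpha+\pi_{\alpha\beta}d_\beta\qquad\text{for }\alpha<\beta\text{ in }X.$$

For arbitrary $\alpha<\kappa$, put $d'_\alpha=c_{\alpha\gamma}+\pi_{\alpha\gamma}d_\gamma$, where $\alpha<\gamma\in X$. By the last display and the cocycle identity, this does not depend on $\gamma$. Using one $\gamma$ for both $\alpha$ and $\beta$, we get $c_{\alpha\beta}=d'_\alpha+\pi_{\alpha\beta}d'_\beta$ for all $\alpha<\beta$. ∎

*Proof of Theorem 5.* Remove from $W$ and $R$ the points that lie on no branch. This leaves the branches unchanged and makes all maps of both trees onto.

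Let $Y_\alpha$ be the set of nonempty finite increasing sequences of ordinals $<\kappa$ in which the last entry, and no other, is $\ge\alpha$. Let $\pi_{\alpha\beta}$ cut a sequence after its first entry $\ge\alpha$. These maps are onto: an element of $Y_\alpha$ either lies in $Y_\beta$, or does so after $\beta$ is appended. The tree $Y$ has no branch. Along a branch the lengths, and hence the sequences, would be eventually constant, although their last entries are unbounded in $\kappa$.

Form products and disjoint unions of trees level by level. Let
$$\mathbf A=F[(Y\times R)\sqcup W],\qquad\mathbf C=F[R].$$
Define $\varphi:\mathbf A\to\mathbf C$ on basis elements by $\varphi(y,v)=v$ for $(y,v)\in Y_\alpha\times R_\alpha$, and $\varphi(w)=l(w)+r(w)$ for $w\in W_\alpha$. It is onto at every level. Let $\mathbf K$ be its kernel.

To see that $\mathbf K$ is good, let $k\in K_\alpha$ and $\beta>\alpha$. Choose $k'\in A_\beta$ with $\pi_{\alpha\beta}k'=k$, and choose any $y\in Y_\beta$. Put
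$$k''=k'+\sum_{v\in\varphi(k')}(y,v).$$
Then $\varphi(k'')=0$. Since $\pi_{\alpha\beta}\varphi(k')=\varphi(k)=0$, the added sum projects to $0$. So $\pi_{\alpha\beta}k''=k$.

The tree $Y\times R$ has no branch. By Lemma 4.3 and Fact 2.3, $\lim^1\mathbf K$ is therefore the quotient of $F[\mathrm{Br}(R)]$ by the span of the vectors $l(w)+r(w)$, $w\in\mathrm{Br}(W)$. This quotient has one basis element for each component of the graph. ∎

## 5 The Models

Let $\mathbf K$ be a good system, and fix surjections $e_\alpha:\kappa\to K_\alpha$.

**Definition 5.1.** For a cocycle $c$ of $\mathbf K$, the universe of the model $\mathcal M_c$ is the disjoint union of $\kappa$ and the *levels* $\{\alpha\}\times K_\alpha$, $\alpha<\kappa$. It has four relations:

- the usual order $<$ on $\kappa$;
- $\mathrm{Lev}=\{(\alpha,(\alpha,g)):\alpha<\kappa,\ g\in K_\alpha\}$;
- $\mathrm{Add}=\{(\xi,(\alpha,g),(\alpha,g+e_\alpha(\xi))):\xi,\alpha<\kappa,\ g\in K_\alpha\}$;
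- $\mathrm{Pr}=\{((\beta,g),(\alpha,\pi_{\alpha\beta}g+c_{\alpha\beta})):\alpha<\beta<\kappa,\ g\in K_\beta\}$.

**Lemma 5.2.** *Let $c$ and $c'$ be cocycles of $\mathbf K$.*

(a) *$\mathcal M_c\cong\mathcal M_{c'}$ if and only if $c+c'$ is a coboundary.*

(b) *$\mathcal M_c\equiv_{\infty\kappa}\mathcal M_{c'}$.*

(c) *Every $\mathcal N\equiv_{\infty\kappa}\mathcal M_0$ is isomorphic to the model of some cocycle.*

*Consequently $|\mathcal M_0|=\kappa$ and $\mathrm{No}(\mathcal M_0)=|\lim^1\mathbf K|$.*

*Proof.* (a) A bijection preserves the first three relations exactly when it is the identity on $\kappa$ and acts on each level as a translation $(\alpha,g)\mapsto(\alpha,g+d_\alpha)$. It also preserves $\mathrm{Pr}$ exactly when
$$c_{\alpha\beta}+c'_{\alpha\beta}=d_\alpha+\pi_{\alpha\beta}d_\beta\qquad(\alpha<\beta).\tag{6}$$

(b) For $\gamma<\kappa$ and $d\in K_\gamma$, put $d_\gamma=d$ and $d_\alpha=\pi_{\alpha\gamma}d+c_{\alpha\gamma}+c'_{\alpha\gamma}$ for $\alpha<\gamma$. Then (6) holds for $\alpha<\beta\le\gamma$. These translations, together with the identity on $\kappa$, give a partial isomorphism $\iota_{\gamma,d}$. Its domain and its range both consist of $\kappa$ and the levels up to $\gamma$.

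Let $\gamma'>\gamma$. Since $\pi_{\gamma\gamma'}$ is onto, there is $d'\in K_{\gamma'}$ with $\pi_{\gamma\gamma'}d'=d+c_{\gamma\gamma'}+c'_{\gamma\gamma'}$. Then $\iota_{\gamma',d'}$ extends $\iota_{\gamma,d}$. As $\kappa$ is regular, these maps form a back-and-forth system for sets of size $<\kappa$. This implies $L_{\infty\kappa}$-equivalence [Di].

(c) Each ordinal below $\kappa$ is definable in $(\kappa,<)$ by a formula of $L_{\infty\omega}$. So the following properties of $\mathcal M_0$ are expressible in $L_{\infty\omega}$ and hold in $\mathcal N$:

- the relation $<$ orders its field in type $\kappa$;
- $\mathrm{Lev}$ partitions the remaining elements into nonempty sets $X_\alpha$, $\alpha<\kappa$;
- $\mathrm{Add}$ describes, through $e_\alpha$, a free transitive action of $K_\alpha$ on each $X_\alpha$;
- $\mathrm{Pr}$ is the union of maps $\mathrm{pr}_{\alpha\beta}:X_\beta\to X_\alpha$ that form a system and satisfy $\mathrm{pr}_{\alpha\beta}(y+g)=\mathrm{pr}_{\alpha\beta}(y)+\pi_{\alpha\beta}g$;
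- the relations hold of no other tuples.

Choose $y_\alpha\in X_\alpha$ for each $\alpha$, and define $c''$ by $\mathrm{pr}_{\alpha\beta}(y_\beta)=y_\alpha+c''_{\alpha\beta}$. Then $c''$ is a cocycle, and $(\alpha,g)\mapsto y_\alpha+g$ extends to an isomorphism from $\mathcal M_{c''}$ onto $\mathcal N$. ∎

The following fact is from [Sh133]; see also the end of [SV646].

**Fact 5.3.** *If $2$ is a value at $\kappa$, then so is every positive integer.*

*Proof.* The model $(\kappa,<)$ gives the value $1$. Let $\mathcal M$ be relational with $\mathrm{No}(\mathcal M)=2$. Take $n\ge1$ disjoint copies of $\mathcal M$, with an equivalence relation whose classes are the copies. The equivalent models of cardinality $\kappa$ are exactly the similar unions of $n$ models of cardinality $\kappa$, each equivalent to $\mathcal M$. Such a union is determined by how many of its classes are isomorphic to $\mathcal M$. This gives $n+1$ isomorphism types. ∎

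*Proof of Theorem 2.* Force with the poset of Theorem 4. Its closure, chain condition and size ensure that it adds no sequences of length $<\kappa$ and preserves cofinalities and the continuum function. In the extension, Lemmas 2.4 and 5.2 show that $2$ and all infinite $\mu\le2^\kappa$ are values at $\kappa$. Fact 5.3 supplies the other finite values. ∎

*Proof of Theorem 1.* Work in the model of Lemma 3.11. For uncountable regular $\kappa$, apply Lemma 2.4, Lemma 5.2 and Fact 5.3 as above.

For singular $\kappa$ of uncountable cofinality we use the main result of [SV644]: if $\theta^{\operatorname{cf}\kappa}<\kappa$ for all $\theta<\kappa$, then for every nonzero $\mu\le\kappa^{\operatorname{cf}\kappa}$ some model $\mathcal M$ of cardinality $\kappa$ has $\mathrm{No}(\mathcal M)=\mu$. Under GCH the hypothesis holds, and $\kappa^{\operatorname{cf}\kappa}=2^\kappa$. ∎

As in [SV719], an equivalence relation $E$ on ${}^\kappa2$ is $\Sigma^1_1$ if there are a first-order sentence $\psi$ and a set $Z\subseteq H(\kappa)$ such that
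$$f\mathrel Eg\iff(H(\kappa),\in,Z,f,g,k)\models\psi\ \text{ for some }k\in{}^\kappa2.$$

*Proof of Theorem 3.* By Lemma 4.2, Theorem 5 applies to $\kappa$.

(a) For $1\le\nu\le\kappa$, let $R_\alpha=\nu$ with identity maps, and let $W$ be empty. Theorem 5 and Lemma 5.2 give the value $2$ if $\nu=1$, and the value $\nu$ if $\nu$ is infinite. Now use Fact 5.3.

(b) Every positive integer is a value by (a), and is clearly the number of classes of a $\Sigma^1_1$ equivalence relation. So let $\mu$ be infinite.

Suppose $E$ is given by $\psi$ and $Z$ and has $\mu$ classes. Write $H(\kappa)$ as an increasing union of sets $H_\alpha$, $\alpha<\kappa$, each of size $<\kappa$. Call $(f,g,k,\bar s)$ a *witness* if $\bar s$ is a tuple of Skolem functions showing that $(H(\kappa),\in,Z,f,g,k)\models\psi$. Let $W_\alpha$ consist of the tuples obtained from witnesses by restricting $f,g,k$ to $\alpha$ and $\bar s$ to arguments in $H_\alpha$. Then $W_\alpha\subseteq H(\kappa)$, so these sets form a tree under restriction.

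The union of a branch of $W$ is again a witness, because each instance of the Skolemized sentence involves only finitely many values of $f,g,k,\bar s$. Let $R_\alpha={}^\alpha2$, and let $l$ and $r$ pick out the first and second components. The graph in Theorem 5 is then $E$ itself. So Theorem 5 and Lemma 5.2 show that $\mu$ is a value.

The converse is proved as in [SV718]. Let $\mathrm{No}(\mathcal M)=\mu$, and code the models with universe $\kappa$ in the vocabulary of $\mathcal M$ by elements of ${}^\kappa2$. Declare two codes equivalent if the models are isomorphic, or if neither is $L_{\infty\kappa}$-equivalent to $\mathcal M$. Failure of equivalence is witnessed by a winning strategy for the first player in the Ehrenfeucht–Fraïssé game of length $\omega$ with moves of size $<\kappa$. Such a strategy is a subset of $H(\kappa)$, every play belongs to $H(\kappa)$, and $|H(\kappa)|=\kappa$. So the relation is $\Sigma^1_1$. Apart from at most one additional class, its classes are the $\mu$ isomorphism types. ∎

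**Remark.** A weakly compact cardinal has the boundedness property, by the partition relation $\kappa\to(\kappa)^2_\omega$. So the same argument gives a different proof of the results of [Sh133] and [SV718] quoted in the introduction.

**Corollary 5.4.** *Assume PFA and $2^\nu=\nu^+$ for all uncountable $\nu$. Let $\kappa\ge\aleph_2$ be regular and $\lambda=\lambda^\kappa>\kappa^+$. Let $\Omega$ be a set of nonzero cardinals $\le\lambda$ that contains $\lambda$ and all nonzero cardinals $\le\kappa^+$. Suppose $\Omega$ is closed under sums of at most $\kappa$ terms and products of fewer than $\kappa$ factors. Then in a cofinality preserving extension, $2^\kappa=\lambda$ and the set of values at $\kappa$ is exactly $\Omega$.*

*Proof.* We have $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^+$ and the singular cardinal hypothesis. Under these assumptions, the main theorem of [SV719] gives a $\kappa$-closed forcing with the $\kappa^+$-c.c. after which $2^\kappa=\lambda$ and $\Omega$ is the set of numbers of classes of $\Sigma^1_1$ equivalence relations on ${}^\kappa2$. Every $\aleph_2$-closed forcing preserves PFA [KY]. So PID and $\kappa^{<\kappa}=\kappa$ hold in the extension, and Theorem 3(b) applies. ∎
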